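\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\gh}{\widehat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\W}{\mathbb W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\U}{\mathrm U}
\newcommand{\T}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\ch}{\mathrm{ch}_q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Mat}{\mathrm{Mat}}

\title{The PBW Filtration, Coinvariants\\ and the Vacuum Modules of Type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
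Let $L_k$ be the integrable vacuum module of level $k$ over an affine Kac--Moody algebra $\gh$. E.~Feigin conjectured that all relations in its PBW graded space follow from $e_\theta(z)^{k+1}=0$ and the action of $\g$. We prove that for $\g$ of type $F_4$ this is false at every level $k\ge1$. We first show, for arbitrary $\g$, that the conjecture forces coinvariants of integrable modules to keep their dimension when marked points collide. We then show that in type $F_4$ the dimension jumps when five points collide.
\end{abstract}

\section{Introduction}

Let $\g$ be a simple complex Lie algebra with highest root $\theta$, and let $\gh$ be its affinization. We write $L_k(\lambda)$ for the irreducible integrable module of level $k\ge1$ with top component $V(\lambda)$, and we put $L_k=L_k(0)$. The space $F_m\subset L_k$ is spanned by the vectors obtained from the vacuum by at most $m$ operators from $\gh$. The graded space $L_k^{\rm gr}=\bigoplus_mF_m/F_{m-1}$ is a quotient of the symmetric algebra $S=S(\g\T t^{-1}\C[t^{-1}])$.

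Let $I_k\subset S$ be the smallest $\g$-stable ideal containing the coefficients of $\big(\sum_{i>0}(e_\theta\T t^{-i})z^i\big)^{k+1}$. These coefficients vanish on the vacuum, so there is a surjection
\begin{equation}\label{map}
S/I_k\longrightarrow L_k^{\rm gr}.
\end{equation}
E.~Feigin conjectured in \cite{F1} that \eqref{map} is always an isomorphism. In the terminology of \cite{EH}, this says that the vertex algebra $L_k$ is classically free. The case $k=1$, for all $\g$, is the first main theorem of \cite{F2}.

The conjecture holds for $\mathfrak{sp}_{2n}$ at all levels \cite{LS}, and a proof for $\mathfrak{sl}_n$ at level one is given in \cite{Ka}. On the other hand, Song and Zeng \cite{SZ} showed that it fails for $E_8$ at level one, so the theorem of \cite{F2} has to be re-examined type by type. They proved that classical freeness forces Zhu's algebra and the $C_2$-algebra to have equal dimensions, which is false for $E_8$ by \cite{GG}. Our main result settles type $F_4$ at all levels.

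\begin{theorem}\label{one}
Let $\g$ be of type $F_4$. For every $k\ge1$ the map \eqref{map} has a nonzero kernel. Thus no integrable vacuum module of type $F_4$ and positive level is classically free.
\end{theorem}

The proof uses coinvariants. Put $s=t^{-1}$ and $\g[s]=\g\T\C[s]$. For $N\ge1$ let
\[
\La=\C[c_1,\dots,c_N]^{S_N},\qquad p(s)=(s-c_1)\cdots(s-c_N),\qquad \deg s=\deg c_i=1.
\]
To a graded $\g[s]$ module $M$ we attach the graded $\La$-module
\[
\cZ_N(M)=(M\T\La)\big/(\g\T p\,\La[s])(M\T\La).
\]
For $M=L_k(\lambda)$, the dimension of its generic fiber is given by the Verlinde rule. The behavior of such spaces at coinciding points is studied in \cite{FL,FKLMM} and is raised as a question in \cite{F3}.

\begin{theorem}\label{two}
Let $\g$ be any simple Lie algebra, and suppose that \eqref{map} is an isomorphism at level $k$. Then $\cZ_N(L_k(\lambda))$ is a free $\La$-module for all $N$ and $\lambda$.
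\end{theorem}

For $N=2$ and $\lambda=0$ this recovers the criterion of \cite{SZ} for $L_k$. In type $F_4$ we use five points and, when $k>1$, a nonvacuum module.

\begin{theorem}\label{three}
Let $\g$ be of type $F_4$, let $k\ge1$, and let $M=L_k((k-1)\omega_4)$, where $\dim V(\omega_4)=26$. Then $\cZ_5(M)$ is not free. Equivalently, the dimension of $M/(\g\T s^5\C[s])M$ exceeds the number given by the Verlinde rule.
\end{theorem}

We locate the obstruction at level one, by a character computation based on the Weyl filtration of Kato and Loktev \cite{KL}. We then carry it to all levels by an estimate for the poles of certain functions on $Sp_6^5$. The proof does not produce the additional relations explicitly, and it does not decide the conjecture for the orthogonal Lie algebras.

In Section~\ref{sec2} we deform the vacuum module and collect general facts on coinvariants. Section~\ref{sec3} contains the level one computation. In Section~\ref{sec4} we realize dual spaces by functions and prove the estimate. The three theorems are proved in Section~\ref{sec5}, which is followed by a list of notations.

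\section{The PBW filtration and coinvariants}\label{sec2}

We take $\gh=\g\T\C[t^{\pm1}]\oplus\C K$, with $(\theta,\theta)=2$, and put $x(z)=\sum_{i\in\mathbb Z}(x\T t^i)z^{-i}$. Let $O$ be the adjoint orbit of $e_\theta$. Then $e(z)^{k+1}=0$ on $L_k(\lambda)$ for all $e\in O$. Conversely, a smooth module of level $k$ on which these relations hold is a direct sum of modules $L_k(\lambda)$ \cite{DLM}.

Let $E=\C[\epsilon_0,\dots,\epsilon_N]$ and $\epsilon(t)=\sum_j\epsilon_jt^j$. The elements $\tilde x_i=x\T\epsilon(t)t^i$ and $K$ span a Lie subalgebra of $\gh\T E$ which is free over $E$. Let $\mathcal V$ be its vacuum module: it is induced from $E$, on which $K=k$ and $\tilde x_i=0$ for $i\ge0$. Let $\mathcal L$ be the quotient of $\mathcal V$ by the submodule generated by the images of all coefficients of $\big(\sum_i\tilde e_iz^{-i}\big)^{k+1}$, $e\in O$.

\begin{proposition}\label{rees}
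If \eqref{map} is an isomorphism, then $\mathcal L$ is a free $E$-module.
\end{proposition}

\begin{proof}
Assign degree one to all $\tilde x_i$ and all $\epsilon_j$. This defines a nonnegative grading on $\mathcal L$. At $\epsilon=0$ the Lie algebra becomes abelian, and the fiber of $\mathcal L$ is $S/I_k$. Choose monomials $b$ forming a basis of $S/I_k$, and lift them to ordered products $\tilde b\in\mathcal L$. By the graded Nakayama lemma, the $\tilde b$ generate $\mathcal L$ over $E$.

Specialize $\epsilon$ to a complex polynomial with $\epsilon_0\ne0$. Since $\sum_i\tilde e_iz^{-i}=\epsilon(z)e(z)$, the corresponding fiber of $\mathcal L$ maps to $L_k$. If $b$ has $m$ factors, the image of $\tilde b$ lies in $F_m$. Its class in $F_m/F_{m-1}$ is $\epsilon_0^mb$ plus terms of smaller $s$-degree. By the hypothesis these images are linearly independent. Hence the coefficients of any $E$-linear relation among the $\tilde b$ vanish wherever $\epsilon_0\ne0$, and so they are zero.
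\end{proof}

Let $R=\C[c_1,\dots,c_N]$ and let $\K$ be its field of fractions. The algebra $\g\T\K[s]/(p)$ is a sum of $N$ copies of $\g\T\K$. We put $h=\theta^\vee$ and write $M_{[j]}$ for the eigenspace of $h$ in $M$ with eigenvalue $j$.

\begin{lemma}\label{generic}
The module $\cZ_N(L_k(\lambda))\T_\La\K$ is a direct sum of evaluation modules $V(\mu^1)(c_1)\T\cdots\T V(\mu^N)(c_N)$ with $\mu^i(h)\le k$ for all $i$.
\end{lemma}

\begin{proof}
Write $e_\theta(z)=e_-(z)+e_+(z)$, where $e_-(z)=\sum_{j\ge0}(e_\theta\T s^j)z^j$. For $w\in L_k(\lambda)$ we have
\[
\sum_j\binom{k+1}{j}e_-(z)^{k+1-j}e_+(z)^jw=0,
\]
and each $e_+(z)^jw$ is a Laurent polynomial. On the coinvariants, $e_-(z)=\sum_ie_\theta^{(i)}/(1-c_iz)$, where $e_\theta^{(i)}$ lies in the $i$-th copy of $\g$. The pole of order $k+1$ at $z=1/c_i$ gives $(e_\theta^{(i)})^{k+1}=0$. Finally, $\U(\g)/\langle e_\theta^{k+1}\rangle=\bigoplus_{\mu(h)\le k}\mathrm{End}\,V(\mu)$ by \cite{FZ}.
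\end{proof}

We use the Verlinde rule in the following form (see \cite{T}). For $\mu^i(h)\le k$, the dimension of
\begin{equation}\label{blocks}
\Hom_{\g[s]}\big(L_k(\lambda),\,V(\mu^1)(c_1)\T\cdots\T V(\mu^N)(c_N)\big)
\end{equation}
over $\K$ is the coefficient of $[\lambda]$ in the product $[\mu^1]\cdots[\mu^N]$ in the level $k$ Verlinde ring.

For $M=L_k(\lambda)$, let $\overline M$ be the quotient of $M$ by the $\g[s]$ submodule generated by all $M_{[j]}$ with $j>N$.

\begin{lemma}\label{proj}
There is a $\La$-module structure on $\overline M_{[N]}$ in which $\sum_ic_i^j$ acts as $h\T s^j$. The projection $M\to\overline M_{[N]}$ induces a $\La$-linear map $\pi:\cZ_N(M)\to\overline M_{[N]}$.
\end{lemma}

\begin{proof}
Let $X$ be a $\g$-integrable $\g[s]$ module with $X_{[j]}=0$ for $j>N$. Under the current algebra of the $\mathfrak{sl}_2$ attached to $\theta$, a vector $w\in X_{[N]}$ generates a quotient of the global Weyl module $S^N(\C^2[s])$ \cite{CP}. Therefore $\C h[s]$ acts on $X_{[N]}$ through $\La$. Moreover, if $p=\sum_jp_js^j$, then
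\begin{equation}\label{garland}
\sum_j(x\T s^{a+j})\,p_jw=0\qquad\text{for all }a\ge0,\ w\in X_{[N]},
\end{equation}
when $x=f_\theta$. The parabolic subalgebra $\bigoplus_{j\ge0}\g_{[j]}$ preserves $X_{[N]}$ and commutes with $\La$ there. So the set of $x$ satisfying \eqref{garland} is stable under it, and hence equals $\g$.

Now let $X$ be the graded dual of $\overline M$, with $x\T s^j$ acting as the transpose of $x^*\T s^j$, where $*$ is the Chevalley anti-involution. The transpose of \eqref{garland} says that the map $M\T\La\to\overline M_{[N]}$ kills the image of $\g\T p\La[s]$.
\end{proof}

\section{Weyl modules}\label{sec3}

Let $\W(\mu)$ and $W(\mu)$ be the global and local Weyl modules over $\g[s]$ with highest weight $\mu=\sum\mu_i\omega_i$. Put $(q)_a=(1-q)\cdots(1-q^a)$ and $(q)_\mu=\prod_i(q)_{\mu_i}$. We recall two facts, valid for every simple $\g$.

\smallskip
(W1) \cite{CFK,N}. The module $\W(\mu)$ is free over $\mathcal A_\mu=\bigotimes_i\C[y_{i1},\dots,y_{i\mu_i}]^{S_{\mu_i}}$, with fiber $W(\mu)$ at the origin. On the highest weight space, $\alpha_i^\vee\T s^j$ acts as $\sum_ay_{ia}^j$. The module $W(\mu)$ is the fusion product of the modules $W(\omega_i)$, each taken $\mu_i$ times.

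\smallskip
(W2) \cite{KL}. The module $L_k(\lambda)$ has a separated decreasing filtration whose quotients are shifted global Weyl modules. The graded multiplicity of $\W(\mu)$ is the character of the weight $\mu$ part of the coinvariants of $L_k(\lambda)$ with respect to $\mathfrak n_-[s]\oplus s\h[s]$. By BGG reciprocity \cite{CI}, it also equals
\begin{equation}\label{alt}
\sum_w(-1)^{\ell(w)}q^{d_w}[W(\mu):V(\lambda_w)]_q .
\end{equation}
Here the $V(\lambda_w)$, placed in degrees $d_w$, are the tops of the parabolic Verma modules in the BGG resolution of $L_k(\lambda)$. At $q=1$, the sum \eqref{alt} is the coefficient of $[\lambda]$ in the class of $W(\mu)$ in the Verlinde ring.

\smallskip
From now on $N=5$ and $\g$ is of type $F_4$, except in the proof of Theorem~\ref{two}. We use Bourbaki's numbering, so $\theta=\omega_1$. The roots $\alpha_4,\alpha_3,\alpha_2$ are the simple roots of a subalgebra $\kk=\mathfrak{sp}_6$. Its weights are triples $\nu$ of integers, and we call $|\nu|=\nu_1+\nu_2+\nu_3$ the size of $\nu$. The restriction of $\mu$ to $\kk$ is
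\[
\bar\mu=(\mu_2+\mu_3+\mu_4,\ \mu_2+\mu_3,\ \mu_2),\qquad\text{and}\qquad \mu(h)=2\mu_1+|\bar\mu|.
\]
Let $L=L_1(0)$ and $L'=L_1(\omega_4)$. The level one Verlinde ring has basis $1$ and $\tau=[\omega_4]$, with $\tau^2=1+\tau$.

The weight $\omega_1+\omega_2$ lies in the lattice of long roots, and $\omega_3-\omega_1$ is a short root. Hence a single element of the affine Weyl group carries the highest vectors of $L$ and $L'$ to extremal vectors
\[
v\in L\ \text{ of weight }\omega_1+\omega_2,\qquad v'\in L'\ \text{ of weight }\omega_2+\omega_3 .
\]
Both have $h$-eigenvalue $5$. Their $\kk$-weights are $(1,1,1)$ and $(2,2,1)$. Let $\mathfrak{gl}_3\subset\kk$ be the subalgebra of elements of size zero.

\begin{lemma}\label{branch}
{\rm a)} We have $L_{[5]}\simeq\C[h\T s,h\T s^2,\dots]\T L^\kk$, where $L^\kk$ is the level one $\widehat\kk$ module with highest weight $(1,1,1)$. The highest vector is $v$, and it has degree $7$.

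{\rm b)} The part of $L'_{[5]}$ of size $5$ is generated from $v'$ by $(\C h\oplus\mathfrak{gl}_3)[s]$.
\end{lemma}

\begin{proof}
The subalgebras $\mathfrak{sl}_2\oplus\kk$ and $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ act at levels $(1,1)$ and $(1,2)$. Both embeddings are conformal, with central charge $26/5$.

For the first one, the conformal weights of the factors are $0,\frac14$ and $0,\frac7{20},\frac35,\frac34$. The only integral sums are $0+0$ and $\frac14+\frac34$, and the multiplicities can be read from degrees $0$ and $1$ of $L$. So the part of $L$ with odd $h$-eigenvalues is the tensor product of the nonvacuum level one $\widehat{\mathfrak{sl}}_2$ module and $L^\kk$. The weight spaces of the first factor are Fock modules. Since $\frac{25}4+\frac34=7$, we obtain a).

For the second one, the conformal weights are $0,\frac13$ and $0,\frac4{15},\frac35,\frac23$. Every sum congruent to $\frac35$ modulo $\mathbb Z$ equals $\frac35$. So $L'$ has three irreducible summands, corresponding to $26=(1,8)+(3,3)+(\bar3,\bar3)$. The space in b) is a weight space for the first $\mathfrak{sl}_3$. It is therefore the product of a Fock module and the level two $\widehat{\mathfrak{sl}}_3$ module with highest weight $(2,2,1)$. Its highest vector has the least degree among the vectors of its weight, so it is $v'$.
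\end{proof}

We shift the grading of $\overline L_{[5]}$ so that $v$ has degree zero. Let $Y\subset\overline L_{[5]}$ be the space of $\kk$-highest vectors of weight $(1,1,1)$. It is a direct summand of $\overline L_{[5]}$ as a $\La$-module.

\begin{proposition}\label{char}
We have $\ch Y=n(q)/(q)_5$, where
\[
n(q)=1+q+q^2+2q^3+2q^4+2q^5+3q^6+3q^7+3q^8+4q^9+3q^{10}+2q^{11}+q^{12}-q^{14}.
\]
\end{proposition}

\begin{proof}
The operation $X\mapsto\overline X$ preserves exact sequences $0\to X'\to X\to\W(\mu)\to0$. This is clear if $\mu(h)\le5$. If $\mu(h)>5$, the induced extension of $\W(\mu)$ by $\overline{X'}$ splits, because the highest vector lifts to a vector killed by $\mathfrak n_+[s]$. Thus $\overline L$ is filtered by those modules $\W(\mu)$ from (W2) for which $\mu(h)\le5$. Only those with $\mu(h)=5$ contribute to $Y$. We denote their multiplicities by $q^7m_\mu$.

The fundamental local Weyl modules of $\kk$ are irreducible. Those of $\g$ are \cite{Ch}
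\begin{gather*}
W(\omega_1)=V(\omega_1)\oplus\C,\qquad W(\omega_2)=V(\omega_2)\oplus V(2\omega_4)\oplus V(\omega_1)^{\oplus2}\oplus\C,\\
W(\omega_3)=V(\omega_3)\oplus V(\omega_4),\qquad W(\omega_4)=V(\omega_4).
\end{gather*}
Their classes in the level one Verlinde ring are $1,1,\tau,\tau$.

The space $W(\mu)_{[5]}$ is a quotient of the local Weyl module $W^\kk(\bar\mu)$ of $\kk$. By (W1) the dimensions agree, so the two are isomorphic. Put
\[
a_\mu=[W^\kk(\bar\mu):V(1,1,1)]_q,\qquad b_\mu=[W^\kk(\bar\mu):V(3,1,1)]_q .
\]
Then $Y$ has a finite filtration by shifted copies of the $\La$-modules $\mathcal A_\mu$, and
\begin{equation}\label{sum}
\ch Y=\sum_{\mu(h)=5}\frac{a_\mu m_\mu}{(q)_\mu}.
\end{equation}
We claim that the weights with $a_\mu\ne0$, and their data, are as follows.
\[
\begin{array}{c|c|c|c|c}
\bar\mu&(q)_\mu&a_\mu&b_\mu&m_\mu\\ \hline
111&(q)_1^2&1&0&1\\
21&(q)_1^3&q&0&q\\
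3&(q)_1(q)_3&q^3&0&q^3\\
311&(q)_1(q)_2&q+q^2&1&q^2\\
32&(q)_1(q)_2&q^2+q^3&q&q^3\\
41&(q)_1(q)_3&q^2+q^3+2q^4+q^5&q+q^2+q^3&q^4+q^5\\
5&(q)_5&q^4+q^5+2q^6+2q^7+2q^8+q^9&q^3+q^4+2q^5+q^6+q^7&q^7+q^8+q^9
\end{array}
\]

If $|\nu|=|\bar\mu|$, the multiplicity of $V(\nu)$ in $W^\kk(\bar\mu)$ is computed in $\mathfrak{sl}_3$. It is the Kostka--Foulkes polynomial $K_{\nu',\bar\mu'}(q)$ of the transposed partitions \cite{CL}. This gives all $b_\mu$ and the first three $a_\mu$.

For $|\bar\mu|=5$ we compute $a_\mu$ by the fermionic formula \cite{AK,DK}. For partitions $\sigma,\rho$ put $Q_j(\sigma)=\sum_a\min(j,\sigma_a)$ and $\langle\sigma,\rho\rangle=\sum_{a,b}\min(\sigma_a,\rho_b)$. The formula is a sum over $\sigma\vdash\bar\mu_1-1$ and $\rho\vdash\bar\mu_1+\bar\mu_2-2$ such that the numbers
\begin{gather*}
P_j=\mu_4-2Q_j(\sigma)+Q_j(\rho),\qquad P'_j=\mu_3+Q_j(\sigma)-2Q_j(\rho)+\min(j,2),\\
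P''=\mu_2+Q_2(\rho)-2
\end{gather*}
are all nonnegative. If $r_j$ and $r'_j$ count the parts of $\sigma$ and $\rho$ equal to $j$, the summand is
\begin{gather*}
q^{C}\binom{P''+1}{1}_{q^{-1}}\prod_j\binom{P_j+r_j}{r_j}_{q^{-1}}\binom{P'_j+r'_j}{r'_j}_{q^{-1}},\\
C=\mu_4Q_1(\sigma)+\mu_3Q_1(\rho)+\mu_2-\langle\sigma,\sigma\rangle-\langle\rho,\rho\rangle+\langle\sigma,\rho\rangle+Q_2(\rho)-1 .
\end{gather*}
There is no admissible pair $(\sigma;\rho)$ for $\bar\mu=221$. The other cases give
\[
\begin{array}{lll}
\bar\mu=311:&(2;2)\mapsto q+q^2;&\\
\bar\mu=32:&(2;21)\mapsto q^2+q^3;&\\
\bar\mu=41:&(3;3)\mapsto q^2,&(21;21)\mapsto q^3+2q^4+q^5;\\
\bar\mu=5:&(31;3)\mapsto q^4+q^5+q^6,&(211;21)\mapsto q^6+2q^7+2q^8+q^9.
\end{array}
\]

It remains to find $m_\mu$. In the BGG resolution of $L^\kk$, the triples $\lambda_w+(3,2,1)$ are congruent modulo $10$ to signed permutations of $(4,3,2)$. So the only $\lambda_w$ of size at most $5$ are $(1,1,1)$, in degree $0$, and $(3,1,1)$, in degree $1$. By \eqref{alt}, the multiplicity of $\W^\kk(\bar\mu)$ in $L^\kk$ is $a_\mu-qb_\mu$. By Lemma~\ref{branch}\,a), the coinvariants of $L$ in (W2) are a quotient of those of $L^\kk$. Hence $m_\mu\le a_\mu-qb_\mu$ coefficientwise. At $q=1$, the number $m_\mu$ is the coefficient of $1$ in $\tau^{\mu_3+\mu_4}$. In the seven rows it equals $1,1,1,1,1,2,3$, and so does $a_\mu-b_\mu$. Therefore $m_\mu=a_\mu-qb_\mu$, and the table is established.

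Multiply \eqref{sum} by $(q)_5$. The first six rows contribute $1-q^5$ times
\[
1+q+q^2+2q^3+2q^4+3q^5+4q^6+4q^7+5q^8+6q^9+6q^{10}+5q^{11}+3q^{12}+q^{13}.
\]
The last row contributes $q^{11}(1+2q+4q^2+5q^3+6q^4+5q^5+3q^6+q^7)$. The sum is $n(q)$.
\end{proof}

\begin{corollary}\label{ext}
The module $\Ext^1_\La(Y,\La)$ is nonzero in degree $-14$.
\end{corollary}

\begin{proof}
Dualizing a free resolution of $Y$, we get
\[
\sum_i(-1)^i\,\ch\Ext^i_\La(Y,\La)=n(q^{-1})/(q)_5=-q^{-14}+\cdots.
\]
So $\Ext^i_\La(Y,\La)$ is nonzero in degree $-14$ for some odd $i$. Each $\mathcal A_\mu$ in the table is a finite Cohen--Macaulay $\La$-module of codimension $5-\sum_i\mu_i$. This codimension is at most $2$, except in the first row. There $\mathcal A_\mu$ is a polynomial ring in two variables of degree one, and $\Ext^3_\La(\mathcal A_\mu,\La)$ begins in degree $2-15=-13$. Hence $i=1$.
\end{proof}

\section{Functional realization of the dual spaces}\label{sec4}

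Let $H=Sp_6$, $V=\C^6$ and $\cU=\U(\kk[s])$. The coproduct makes $\Hom_\C(\cU,\K)$ an algebra of formal power series. Let $F(g_1,\dots,g_5)$ be a regular function on $H^5$ with coefficients in $\K$. We let $x\T s^j$ act by $c_i^jx$ on the $i$-th factor and take derivatives of $F$ at the identity. This embeds the algebra $\K[H^5]$ into $\Hom_\C(\cU,\K)$.

We call a functional on $\cU$ \emph{integral} if its values lie in $R$. A function $F$ has \emph{level $k$} if it is given by a polynomial which is homogeneous of degree $k$ in the entries of each $g_i$. Equivalently, in each variable it is a sum of matrix coefficients of modules $V(\nu)$ with $k-|\nu|\in2\mathbb Z_{\ge0}$. Such a function extends by homogeneity to the closure of $(GSp_6)^5$ in $\Mat_6^5$. By Lemma~\ref{generic} we have the following.

\begin{lemma}\label{func}
Let $w\in L_k(\lambda)_{[5k]}$ and let $\psi:\cZ_5(L_k(\lambda))\to\K$ be $\La$-linear. Then $u\mapsto\psi(uw)$ is a function of level $k$.
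\end{lemma}

Write $V=V^+\oplus V^-$ according to size, and $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. The part of $GSp_6$ on which $A$ is invertible is described by
\begin{equation}\label{cell}
AB^{\top}=BA^{\top},\qquad A^{\top}C=C^{\top}A,\qquad D=CA^{-1}B+\gamma(A^{\top})^{-1},\quad\gamma\ne0 .
\end{equation}
A function of level $k$ has \emph{type $(a,b)$} if it has total degree $a$ in the blocks $C_i,D_i$ and total degree $b$ in the blocks $B_i,D_i$. Thus a matrix coefficient $\langle\phi,gw\rangle$ has type $(a,b)$ if $w$ has size $5k-2b$ and $\phi$ is supported in size $5k-2a$. Finally, $F$ has \emph{order $d$} if it is homogeneous of degree $-d$ in $c_1,\dots,c_5$.

\begin{proposition}\label{bound}
Let $F\ne0$ be an integral function of level $k$ and order $d$. If $F$ has type $(1,1)$, then $d\le10k+3$. If $F$ has type $(1,0)$, then $d\le10k+1$.
\end{proposition}

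The proof replaces the points $c_i$ by the eigenvalues of a matrix, in the manner of the ADHM construction.

\begin{proof}
Expanding $F$ in a homogeneous basis of $R$ over $\La$, we may assume that it is invariant under simultaneous permutations of the pairs $(g_i,c_i)$. The components are again integral, and their orders are at least $d$.

The groups $H(\C[s]/(p))$ form a smooth family with connected fibers over $\mathrm{Spec}\,\La$. We regard $F$ as a rational function on it by setting $g_i=g(c_i)$. Its poles lie over divisors of the base, while all its Taylor coefficients along the unit section are regular. Since the fibers are connected, $F$ has no poles. By homogeneity in the $g_i$, it is also regular on the family of groups $GSp_6(\C[s]/(p))$.

Let $X=\C^5$ and let $\mathcal B$ be the affine space of pairs $(T,A)$, with $T\in\mathrm{End}\,X$ and $A\in X\T\Mat_3$. Suppose that $T$ has distinct eigenvalues $c_i$, with eigenvectors $x_i\in X^*$. For $g\in X\T\Mat_6$ put $g_i=\langle x_i,g\rangle$, and set
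\[
\Delta=\prod_{i<j}(c_j-c_i),\qquad \chi=\big(\Delta/\det(x_1,\dots,x_5)\big)^k .
\]
The product $\chi F(g_1,\dots,g_5)$ does not depend on the order or the scaling of the $x_i$. If $T$ has a cyclic vector $m$, we identify $X$ with $\C[s]/(p)$ by $m\mapsto1$ and normalize $\langle x_i,m\rangle=1$. Then $\chi=\det(m,Tm,\dots,T^4m)^k$, which remains regular when eigenvalues meet. The matrices without a cyclic vector form an irreducible subvariety of codimension $3$. So the following two open sets cover $\mathcal B$ outside codimension $2$:
\begin{gather*}
\mathcal B_1=\{T\text{ has distinct eigenvalues and all }A_i\text{ have rank}\ge2\},\\
\mathcal B_2=\{T\text{ is cyclic and all }A_i\text{ are invertible}\}.
\end{gather*}

\emph{Step 1. If $F$ has type $(1,1)$ and $d\ge10k+4$, then $F$ vanishes for $B=C=0$.}

On this locus $F$ is linear in the $D_i$, so \eqref{cell} gives
\[
F=\sum_i\gamma_i\,\phi_i(A_1,\dots,A_5)/\det A_i .
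\]
Here $\phi_i$ is a polynomial in the ideal of $2\times2$ minors of $A_i$. It has degree $k+1$ in $A_i$ and degree $k$ in each other $A_j$. Therefore the equations
\[
\langle x_i,y\rangle=\chi\,p'(c_i)\,\phi_i,\qquad i=1,\dots,5,
\]
define a map $y(T,A)\in X$, regular wherever the eigenvalues are distinct.

On $\mathcal B_2$ we may substitute $\gamma(s)=s^j\det A(s)$, since $F$ is linear in $\gamma$. This shows that all sums $\sum_ic_i^j\phi_i$ are regular there. Hence $y=\chi\sum_i\phi_i\,p(s)/(s-c_i)$ is regular on $\mathcal B_2$. It follows that $y$ is a polynomial on $\mathcal B$. It is homogeneous in $T$ of degree $10k+4-d\le0$, so it does not depend on $T$.

Suppose that $x\in X^*$ and that $\langle x,A\rangle$ has rank one. Choose $T$ with distinct eigenvalues and with $x_1=x$. Then $\phi_1=0$, so $\langle x,y\rangle=0$. For general $A$, the space $\mathbb P(X^*)$ is a general $\mathbb P^4$ in $\mathbb P(\Mat_3)$. It meets the Segre variety $\mathbb P^2\times\mathbb P^2$ in six points. These points span it, because the Segre variety is irreducible and nondegenerate. Thus $y=0$, and all $\phi_i$ vanish.

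\emph{Step 2. If $F$ has type $(1,b)$ with $b\le1$ and vanishes for $B=C=0$, then $d\le10k+1+b$.}

The vanishing hypothesis is automatic for $b=0$, so this step will finish the proof. Let $\mathrm{Sk}$ be the space of skew $3\times3$ matrices. Define $\partial_T:\bigwedge^2X\to S^2X$ by $m\wedge m'\mapsto Tm\cdot m'-m\cdot Tm'$. Consider the map of trivial bundles on $\mathcal B$
\begin{equation}\label{adhm}
(X\T\Mat_3)\oplus({\textstyle\bigwedge^2}X\T\mathrm{Sk})\to S^2X\T\mathrm{Sk},\qquad (B,\beta)\mapsto AB^{\top}-BA^{\top}-\partial_T\beta .
\end{equation}
For cyclic $T$, the map $\partial_T$ is injective with cokernel $\C[s]/(p)$. The kernel of \eqref{adhm} is then the space of all $B(s)$ such that $A(s)B(s)^{\top}$ is symmetric modulo $p$.

We claim that \eqref{adhm} is surjective outside codimension $4$. For one matrix $A$ of rank at least two, the map $B\mapsto AB^{\top}-BA^{\top}$ is onto $\mathrm{Sk}$. By Nakayama's lemma, \eqref{adhm} is surjective if $T$ is cyclic and all $A_i$ have rank at least two. Among pairs with cyclic $T$, this excludes a set of codimension $4$. It now suffices to find one point of surjectivity on the irreducible noncyclic locus. Take $T$ diagonal with $c_1=c_2$ and no other coincidence. Take all $A_i$ invertible, with $A_1=1$ and with $A_2$ diagonal with distinct entries. The double eigenvalue contributes the map
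\[
(B_1,B_2)\mapsto\big(B_1^{\top}-B_1,\ \ A_2B_2^{\top}-B_2A_2,\ \ B_2^{\top}-B_2+A_2B_1^{\top}-B_1A_2\big).
\]
Its three components can be prescribed in turn by the skew part of $B_1$, the symmetric part of $B_2$ and the symmetric part of $B_1$. The claim follows.

The same holds for the map $(C,\beta')\mapsto A^{\top}C-C^{\top}A-\partial_T\beta'$. Let $\Omega\subset\mathcal B$ be the open set on which both maps are surjective, and let $\mathcal K_B$, $\mathcal K_C$ be their kernel bundles on $\Omega$.

Let $b=1$. In the coordinates \eqref{cell}, the function $F$ is bilinear in $(B,C)$ and independent of the $\gamma_i$. So $\chi F$ is a section of $\mathcal K_B^*\T\mathcal K_C^*$ over $\mathcal B_2$. It is regular on $\mathcal B_1$ as well. Indeed, near a point where $A_i$ has rank two, the action of $GL_3\times GL_3$ reduces $A_i$ to $\mathrm{diag}(1,1,a)$. We drop the index $i$. The symmetry conditions give $B_{3j}=aB_{j3}$ and $C_{j3}=aC_{3j}$ for $j=1,2$. The choice $\gamma=-B_{33}C_{33}$ then makes $D$ in \eqref{cell} regular at $a=0$, and $F$ is a polynomial in $A,B,C,D$.

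Thus $\chi F$ is a section over $\Omega$. Dualizing the two surjections and taking their tensor product, we get a resolution of $\mathcal K_B^*\T\mathcal K_C^*$ of length two by trivial bundles. The complement of $\Omega$ has codimension at least $4$, so $H^1(\Omega,\mathcal O)=H^2(\Omega,\mathcal O)=0$. Hence $\chi F$ is given by a bilinear form in $(B,\beta)$ and $(C,\beta')$ whose coefficients are polynomials in $(T,A)$.

Now multiply $T$ by a scalar, keeping $A,B,C$ fixed. Then $\beta$ and $\beta'$ are divided by this scalar. So the degree $10k-d$ of $\chi F$ is at least $-2$. For $b=0$ the same argument with $\mathcal K_C^*$ alone gives $10k-d\ge-1$.
\end{proof}

We now describe the functions which come from $L$ and $L'$. Let $\mathbf V=\bigotimes_{i=1}^5V(\omega_4)(c_i)$, taken over $\K$. Then $\mathbf V_{[5]}=V^{\T5}\T\K$, and $h\T s^j$ acts on this space as $\sum_ic_i^j$. Let $e_1,e_2,e_3$ be the simple root vectors of $\kk$, with $e_3$ long. Let $e_0$ be the highest root vector of $\kk$, tensored with $s$.

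\begin{lemma}\label{extend}
{\rm a)} Let $w\in\mathbf V_{[5]}$ have weight $(1,1,1)$ and be killed by $e_0,\dots,e_3$. Then $w$ is the image of $v$ under a $\g[s]$ homomorphism $L\to\mathbf V$.

{\rm b)} Every $\mathfrak{gl}_3$-highest vector of weight $(2,2,1)$ in $(V^+)^{\T5}\T\K$ is the image of $v'$ under a $\g[s]$ homomorphism $L'\to\mathbf V$.
\end{lemma}

\begin{proof}
The module $\mathbf V$ is irreducible, so the image of a nonzero homomorphism spans it. By Lemma~\ref{branch}, such a homomorphism cannot kill $v$, respectively $v'$. Since $\tau^5=3+5\tau$, the two spaces of homomorphisms have dimensions $3$ and $5$. They embed into the spaces of vectors described in a) and b), so it suffices to compare dimensions.

The vectors in a) correspond to $\kk[s]$ homomorphisms $L^\kk\to\mathbf V_{[5]}$. By \eqref{blocks} for $\kk$, their dimension is the number of walks of length five from $0$ to $3$ on the path $0-1-2-3$, which is $3$. The vectors in b) form the Specht module of shape $(2,2,1)$, which has dimension $5$.
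\end{proof}

Let $\mathcal P$ be the space of alternating multilinear complex functions $P(A_1,\dots,A_5)$ which are highest vectors of weight $(2,2,1)$ for right multiplication by $GL_3$. By the skew Cauchy formula, $\mathcal P$ is an irreducible $GL_3$ module of shape $(3,2)$, so $\dim\mathcal P=15$.

\begin{lemma}\label{G}
Let $0\ne P\in\mathcal P$ and $G_P=P/\Delta$.

{\rm a)} The function $G_P$ has level one, type $(0,0)$ and order $10$. Its values on $\cU$ lie in $\La$, and one of them is a nonzero constant.

{\rm b)} There is a homogeneous $\La$-linear map $\psi_P:\cZ_5(L')\to\La$, supported in $h$-eigenvalue $5$ and size $5$, such that $\psi_P(uv')=G_P(u)$ for all $u\in\cU$.

{\rm c)} Let $\zeta$ be a rational function on $H^5$ over $\K$. If $G_P^{k-1}\zeta$ is a function of level $k$ for every nonzero $P\in\mathcal P$, then $\zeta$ is a function of level one.
\end{lemma}

\begin{proof}
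a) The values of $P$ on $\cU$ are alternating polynomials in the $c_i$, so those of $G_P$ lie in $\La$. For $A(s)=\sum_{j=0}^4A^{(j)}s^j$ we have $G_P=P(A^{(0)},\dots,A^{(4)})$. This is a nonzero function on the connected group $GL_3(\C[s]/(s^5))$. So some homogeneous value of $G_P$ is nonzero at $c=0$, and it must be a constant.

b) The function $G_P$ is a sum of matrix coefficients of vectors as in Lemma~\ref{extend}\,b). This gives a $\K$-valued map $\psi_P$ with the stated support. By Lemma~\ref{branch}\,b), it is determined by $G_P$ and its values lie in $\La\cdot G_P(\cU)$. Hence it is homogeneous and $\La$-valued.

c) The ring $\K[H^5]$ is factorial. Let $\deg_i$ of a function be the largest $|\nu|$ such that $V(\nu)$ occurs in the $i$-th variable. This degree is additive on products, because the associated graded ring is a domain \cite{P}. The greatest common divisor of $\mathcal P$ is $S_5$-invariant up to a scalar. So its degrees $\deg_i$ are all $0$ or all $1$. In the second case every $P$ would be proportional to it, which is impossible. Hence the elements of $\mathcal P$ have no common factor, and $\zeta$ is regular. Moreover $\deg_i\zeta\le1$, and $\zeta$ is odd in each $g_i$. Thus $\zeta$ has level one.
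\end{proof}

\section{Proofs of the main theorems}\label{sec5}

\begin{proof}[Proof of Theorem~\ref{two}]
Fix $d\ge0$ and let $\La'$ be the quotient of $\La$ by the elements of degree greater than $d$. Consider the homomorphism $E\to\La'$ which sends $\epsilon(t)$ to $p(t)$. By Proposition~\ref{rees}, the module $\mathcal L'=\mathcal L\T_E\La'$ is free over $\La'$.

The polynomial $p(t)$ is invertible in $\La'[t^{\pm1}]$. Therefore $\mathcal L'$ is the level $k$ module over $\gh\T\La'$ induced from the trivial module over $\g\T p(t)\La'[t]$, taken modulo the relations $e(z)^{k+1}=0$. It follows that $\mathcal L'=\bigoplus_\lambda L_k(\lambda)\T X_\lambda$. Each $X_\lambda$ is a direct summand of a free $\La'$-module, so $X_\lambda^*$ is injective over $\La'$. Frobenius reciprocity gives
\[
X_\lambda^*=\Hom_{\gh}(\mathcal L',L_k(\lambda))=\{w\in L_k(\lambda)\T(\La')^*:\ (\g\T p(t)\La'[t])\,w=0\}.
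\]
The contravariant form identifies the right-hand side with the graded dual of $\cZ'=\cZ_N(L_k(\lambda))\T_\La\La'$. Hence $\mathrm{Tor}_1^{\La'}(\cZ',\C)=0$, and $\cZ'$ is free over $\La'$.

A nontrivial relation among minimal homogeneous generators of $\cZ_N(L_k(\lambda))$ would remain nontrivial over $\La'$ for large $d$. So there is no such relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Assume that $\cZ_5(M)$ is free. We shall show that the class given by Corollary~\ref{ext} vanishes.

By Lemma~\ref{branch}\,a), the map $\cU\T\La\to\overline L_{[5]}$, $u\mapsto uv$, is surjective. Let $J$ be its kernel. Corollary~\ref{ext} provides a $\La$-linear map $\xi:J\to\La$ of degree $-14$, supported in weight zero, which does not extend to $\cU\T\La$. The module $\Ext^1_\La(Y,\La)$ is a torsion module. Hence $\xi$ has an extension $\Phi:\cU\T\La\to\K$ of the same degree and weight, whose values have a common denominator.

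The module $M$ is the Cartan component of $L\T(L')^{\T(k-1)}$. By the choice of $v$ and $v'$, it contains $w=v\T(v')^{\T(k-1)}$. For nonzero $P\in\mathcal P$, the map $\pi\T\psi_P^{\T(k-1)}$ induces a $\La$-linear map $\kappa_P:\cZ_5(M)\to\overline L_{[5]}$. In Sweedler's notation,
\[
\kappa_P(uw)=\sum G_P^{k-1}(u_{(2)})\,u_{(1)}v,\qquad u\in\cU .
\]
Since $\cZ_5(M)$ is free, $\kappa_P$ lifts to a map $\tilde\kappa_P:\cZ_5(M)\to\cU\T\La$. We choose the lift homogeneous with respect to degree and size, and put
\[
\eta_P(u)=\Phi\big(\tilde\kappa_P(uw)\big).
\]
By Lemma~\ref{func}, $\eta_P$ is a function of level $k$. It has type $(1,1)$, because $w$ has size $5k-2$, and it has order $14+10(k-1)$. The element $\tilde\kappa_P(uw)-\sum G_P^{k-1}(u_{(2)})u_{(1)}$ lies in $J$, where $\Phi$ takes values in $\La$. Therefore
\begin{equation}\label{int}
\eta_P-G_P^{k-1}\Phi\quad\text{is integral.}
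\end{equation}

Let $P,Q\in\mathcal P$ be nonzero. By \eqref{int}, the function $G_Q^{k-1}\eta_P-G_P^{k-1}\eta_Q$ is integral. It has level $2k-1$, type $(1,1)$ and order $10(2k-1)+4$. By Proposition~\ref{bound} it is zero. So $\zeta=\eta_P/G_P^{k-1}$ does not depend on $P$. By Lemma~\ref{G}\,c), $\zeta$ is a function of level one. It has type $(1,1)$, order $14$ and right weight $(1,1,1)$.

The values of $\zeta-\Phi$ have a common denominator, and $G_P^{k-1}(\zeta-\Phi)$ is integral. By Lemma~\ref{G}\,a), the power series $G_P$ is nonzero modulo every prime element of $R$. Gauss's lemma now shows that $\zeta-\Phi$ is integral. In particular, $\zeta(J)\subset R$.

The operators $e_0,\dots,e_3$ kill $v$. So the level one functions $u\mapsto\zeta(ue_j)$ are integral. For $j=1,2$ they have type $(1,1)$ and order $14$. For $j=3$ and $j=0$ they have type $(1,0)$, and orders $14$ and $13$ respectively. By Proposition~\ref{bound}, all four vanish. Thus $\zeta$ is a sum of matrix coefficients of vectors as in Lemma~\ref{extend}\,a). The corresponding homomorphisms $L\to\mathbf V$ factor through $\overline L$ and are $\La$-linear on $\overline L_{[5]}$. Consequently $\zeta(J)=0$.

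We conclude that $\Phi-\zeta$ is an extension of $\xi$ with values in $R$. Averaging its values over $S_5$ gives an extension with values in $\La$. This contradicts the choice of $\xi$, so $\cZ_5(M)$ is not free.

Finally, a graded $\La$-module which is bounded below and has finite rank is free exactly when its fiber at the origin has dimension equal to its rank. For $\cZ_5(M)$ this fiber is $M/(\g\T s^5\C[s])M$, and the rank is given by Lemma~\ref{generic} and \eqref{blocks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
If \eqref{map} were injective, then $\cZ_5(L_k((k-1)\omega_4))$ would be free by Theorem~\ref{two}. This contradicts Theorem~\ref{three}.
\end{proof}

\section*{List of notations}

\begin{itemize}\itemsep=0pt
\item[] $L_k(\lambda)$ -- irreducible integrable module of level $k$;
\item[] $L$, $L'$ -- the two level one modules of type $F_4$, with extremal vectors $v$, $v'$;
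\item[] $h=\theta^\vee$, $M_{[j]}$ -- the coroot of $\theta$ and its eigenspaces;
\item[] $\kk=\mathfrak{sp}_6$, $\cU=\U(\kk[s])$ -- a subalgebra of $F_4$ and the enveloping algebra of its currents;
\item[] $\La\subset R\subset\K$ -- symmetric polynomials, polynomials and rational functions in $c_1,\dots,c_N$;
\item[] $\cZ_N(M)$ -- coinvariants of $M$ with respect to $\g\T p\La[s]$;
\item[] $\overline M$ -- the largest $\g[s]$ quotient of $M$ with $h$-eigenvalues at most $N$;
\item[] $\W(\mu)$, $W(\mu)$ -- global and local Weyl modules;
\item[] $Y$ -- the $\kk$-highest vectors of weight $(1,1,1)$ in $\overline L_{[5]}$;
\item[] $\ch$ -- the character with respect to the $s$-degree.
\end{itemize}

\end{document}
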